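# Random spacing and long gaps for linear patterns of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Psi$ be a system of $t$ linear forms of finite complexity. By the theorem of Green, Tao and Ziegler, the points of size $X$ at which all the forms are prime have density asymptotic to $\mathfrak S/(\log X)^t$. We study these points on the scale of their mean spacing. For a class of systems that includes arithmetic progressions of every length $k\ge3$ and the ternary Goldbach problem, we prove unconditionally that every limit law is a Poisson process with a bounded random intensity. For systems in one variable with varying constant terms, we find gaps that exceed the expected mean spacing by a power of $\log X$. For example, for every $c<1/6$ and all large $X$, there are an even $h>0$ and an interval of length $(\log X)^{2+c}$ in $[X,2X]$ containing no prime $p$ with $p+h$ prime.

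## 1. Introduction

Cramér's model makes two predictions about the primes on the smallest scales. The number of primes in a typical interval of length $\lambda\log X$ should have a Poisson law, and rare gaps should be as long as $(\log X)^2$. The first prediction is known conditionally.

**Theorem 1.1** (Gallagher [Ga]). *Assume the Hardy–Littlewood prime tuples conjecture, uniformly for shifts of size $O(\log X)$. For fixed $\lambda>0$ and $j\geq 0$, the proportion of $x\le X$ for which $(x,x+\lambda\log X]$ contains exactly $j$ primes tends to $e^{-\lambda}\lambda^j/j!$.*

Kowalski [Ko] extended this to other prime patterns, again conditionally. Banks, Ford and Tao [BFT] derived very long gaps from strong forms of the same conjecture. Kravitz, Woo and Xu [KWX] obtained Poisson statistics for prime values of random polynomials by averaging over the coefficients.

For the primes themselves, a recent preprint [OA] shows that a positive proportion of gaps exceed any fixed multiple of the mean. The longest gaps that have been constructed exceed the mean by at most a power of $\log\log X$; see [FGKMT] and [Fr]. Less is known for patterns of several primes. Ford, Konyagin, Maynard, Pomerance and Tao [FKMPT, §1.1] point out that for twin primes their sieving constructions fall short even of the bound $\gg(\log X)^2$ given by the pigeonhole principle.

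We begin with two special cases of our results. The first concerns the ternary Goldbach problem, whose singular series we denote by $\mathfrak S(N)$.

**Corollary 1.2.** *There is an absolute constant $K$ with the following property. Fix $\lambda>0$ and $j\ge 0$. Let $N$ be odd, $X=N/6$, and $H^2=\lambda(\log X)^3/\mathfrak S(N)$. Let $P_j$ be the proportion of integer pairs $x,y\in[X,2X]$ for which*
$$\#\{p_1\in[x,x+H],\ p_2\in[y,y+H]:\ N-p_1-p_2\text{ prime}\}=j.$$
*Then, as $N\to\infty$,*
$$P_0\ge e^{-\lambda}-o(1),\qquad P_j\ge e^{-K\lambda}\lambda^j/j!-o(1).$$

The second concerns binary problems.

**Corollary 1.3.** *Fix $0<c<1/6$ and $0<\varepsilon<1$, and let $N$ be sufficiently large.*

1. *There are an even $0<h\le N^\varepsilon$ and an interval of length $(\log N)^{2+c}$ in $[N,2N]$ containing no prime $p$ with $p+h$ prime.*
2. *There are an even $N'\in[N,N+N^\varepsilon]$ and an interval of length $(\log N)^{2+c}$ in $[N/3,2N/3]$ containing no prime $p$ with $N'-p$ prime.*

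In both cases the conjectured mean gap is $O((\log N)^2)$, uniformly in the even numbers $h$ and $N'$.

We now describe the general setting. Fix $d\ge2$ and pairwise linearly independent linear forms $\dot\psi_1,\dots,\dot\psi_t:\mathbb Z^d\to\mathbb Z$; this is the condition of finite complexity. Let $\psi_i=\dot\psi_i+b_i$, where the integers $b_i$ may depend on $X$, and suppose that each $\psi_i$ is positive and of order $X$ on $[X,2X]^d$. Put
$$\beta_p=p^{-d}\sum_{x\in\mathbb F_p^d}\prod_{i\le t}\frac{p}{p-1}1_{\psi_i(x)\ne0},\qquad \mathfrak S=\prod_p\beta_p.$$
We assume that $\mathfrak S\neq0$. Since $\beta_p=1+O(p^{-2})$, we then have $\mathfrak S\asymp1$. Let $\mathcal S$ be the set of $x\in\mathbb Z^d$ at which every $\psi_i$ is prime.

**Theorem 1.4** (Green, Tao and Ziegler [GT1, GT2, GTZ]). *Uniformly in the $b_i$,*
$$\#(\mathcal S\cap[X,2X]^d)=(\mathfrak S+o(1))\frac{X^d}{(\log X)^t}.$$

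Matomäki, Pandey, Pliego, Teräväinen and Wang [MPPTW] proved the corresponding asymptotic in all boxes of side $X^{3/5+\varepsilon}$. Extending Maier's theorem [Ma], Pandey and Woo [PW] showed that for each $A>1$ it fails, in both directions, in some boxes of side $(\log X)^A$. We look at typical boxes whose side is comparable to the mean spacing
$$H=\big((\log X)^t/\mathfrak S\big)^{1/d}.$$
As with subgraph counts in random graphs, a condition is needed to prevent the solutions from arriving in clumps.

**Definition 1.5.** The system is *strictly balanced* if $|I|/r<t/d$ whenever $\varnothing\ne I\subset\{1,\dots,t\}$ and the forms $\dot\psi_i$, $i\in I$, have rank $r<d$.

In particular $t>d$. Every system of finite complexity with $d=2$ and $t\ge3$ is strictly balanced. So is the system that counts $p_1+\dots+p_k=N$ with $k\ge3$.

Let $x$ be a uniformly random integer point of $[X,2X]^d$. For a bounded box $B\subset\mathbb R^d$, write $\mathcal N(B)=\#(\mathcal S\cap(x+HB))$.

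**Theorem 1.6.** *Let the system be strictly balanced. Every sequence $X\to\infty$ has a subsequence along which the following holds. There is a random measure $\Lambda$ on $\mathbb R^d$ with*
$$\mathbb E\Lambda=\mathrm{vol},\qquad \Lambda\le K\,\mathrm{vol}\ \text{ almost surely},$$
*where $K$ depends only on $t$, such that for all disjoint boxes $B_1,\dots,B_r$ and all $j_1,\dots,j_r\ge0$,*
$$\mathbb P\big(\mathcal N(B_a)=j_a\text{ for all }a\big)\to\mathbb E\prod_{a\le r}e^{-\Lambda(B_a)}\frac{\Lambda(B_a)^{j_a}}{j_a!}.$$

A Poisson process with a random intensity is called a Cox process. Our second theorem goes far into the tail of the distribution, for systems in one variable.

**Theorem 1.7.** *Fix $t\ge2$, nonzero integers $a_1,\dots,a_t$, an integer $Q\ge1$, and $0<c<1/(4t-2)$. Let $X$ be a large integer, and let $I_1,\dots,I_t\subset[X,\infty)$ be arithmetic progressions of integers with $X$ terms and common difference $Q$. Choose $x_i\in I_i$ uniformly and independently. With probability at least*
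$$\exp\big(-O((\log X)^c(\log\log X)^t)\big),$$
*there is no integer $1\le v\le(\log X)^{t+c}$ for which $a_1v+x_1,\dots,a_tv+x_t$ are all prime.*

Taking $a_i=1$, $Q=t!$ and disjoint $I_i\subset Q\mathbb Z$ gives admissible $t$-tuples with gaps of length $(\log X)^{t+c}$. Apart from the power of $\log\log X$, the exponent in the probability has the order predicted by a Poisson law.

**Remark 1.8.** We do not prove that $\Lambda$ is deterministic. Our proof does give $\mathbb E\,\mathcal N(B)(\mathcal N(B)-1)\to\mathbb E\Lambda(B)^2$. The expected asymptotic for the second moment alone would therefore imply the full Poisson law.

**Remark 1.9.** The constant terms must be allowed to vary in Theorem 1.7, so it says nothing about a fixed difference such as $h=2$. Nor do we obtain its power gain for the boxes of Theorem 1.6.

**Remark 1.10.** Neither proof evaluates a Hardy–Littlewood sum of infinite complexity. Theorem 1.4 is used only to compute $\mathbb E\Lambda$. All other arithmetic information comes from upper bound sieves.

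The paper is organized as follows. In §2 we state two propositions and deduce the results above from them. In §3 we prove the first, which shows that the factorial moments of $\mathcal N$ are close to the moments of a nonnegative random measure. In §4 we prove the second, on disjointness of random sets. Its main ingredient is a de Finetti-type theorem with an error that decays exponentially in the order of the correlation.

## 2. Setup

### 2.1. Notation

We write $[n]=\{1,\dots,n\}$ and $L=\log X$. The letter $p$ denotes a prime, and $\mathcal P$ is the set of primes. Asymptotic notation refers to $X\to\infty$ and may depend on all fixed parameters. On a finite set, $\langle f,g\rangle=\sum_hf(h)g(h)$ and $\|f\|_1=\sum_h|f(h)|$.

### 2.2. A sieve bound for long tuples

**Lemma 2.1.** *In the setting of Theorem 1.7, let $n=\lfloor L^{t+c}\rfloor$ and $U_i=\{v\in[n]:a_iv+x_i\in\mathcal P\}$. There is a constant $C$ such that, with $\rho=C(\log L)/L$,*
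$$\mathbb P(T\subset U_i)\le(|T|\rho)^{|T|}\qquad\text{for all nonempty }T\subset[n].$$

*Proof.* Let $j=|T|$ and $z=X^{1/(8j)}$. If $z\le2n$, the claimed bound exceeds $1$ for large $C$. Otherwise, the event $T\subset U_i$ forces the index of $x_i$ in $I_i$ to avoid $j$ residue classes modulo each $p\in(2n,z]$. By the large sieve [IK, Theorem 7.14], its probability is at most $2/G$, where
$$G=\sum_{r\le\sqrt X}\prod_{p\mid r}\frac{j}{p-j}$$
and $r$ runs over squarefree products of these primes.

Without the restriction $r\le\sqrt X$, the sum equals $G^*=\prod_{2n<p\le z}(1-j/p)^{-1}$. Its terms, divided by $G^*$, give the law of a random $r$ that is divisible by each $p$ independently with probability $j/p$. For this law $\mathbb E\log r\le2j\log z=L/4$, so Markov's inequality gives $G\ge G^*/2$. By Mertens' theorem, $1/G^*\le(C'\log(2n)/\log z)^j$ for an absolute constant $C'$. The lemma follows. ∎

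### 2.3. Main estimates

For boxes $B_1,\dots,B_k$, not necessarily disjoint, let $\mathcal N(B_1,\dots,B_k)$ count the tuples of *distinct* points $v_j\in\mathbb Z^d\cap HB_j$ with $x+v_j\in\mathcal S$ for every $j$.

**Proposition 2.2.** *Let the system be strictly balanced, and fix $R,m\ge1$. There are random measures $\Lambda_X$ on $[-R,R]^d$ such that, uniformly for boxes in $[-R,R]^d$ and for $k\le m$,*
$$\Lambda_X(B)\le K\,\mathrm{vol}(B)+o(1)\ \text{ surely},\qquad \mathbb E\,\mathcal N(B_1,\dots,B_k)=\mathbb E\prod_{j\le k}\Lambda_X(B_j)+o(1).$$
*Here $K$ depends only on $t$.*

It is essential that $K$ does not depend on $m$. A direct sieve bound for the $m$-th moment loses a factor of roughly $m^{tm}$, which is too large for the method of moments.

**Proposition 2.3.** *Fix $t\ge2$ and $0<c<1/(4t-2)$. Let $n=\lfloor L^{t+c}\rfloor$ and $\rho=L^{-1+o(1)}$. Suppose that $U$ and $V$ are independent random subsets of $[n]$ such that, for every nonempty $T\subset[n]$,*
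$$\mathbb P(T\subset U)\le(|T|\rho)^{|T|},\qquad \mathbb P(T\subset V)\le(|T|\rho)^{(t-1)|T|}.\tag{2.1}$$
*Then $\mathbb P(U\cap V=\varnothing)\ge\exp(-21n\rho^t)$ for large $L$.*

The hypothesis resembles that of the spread lemma [ALWZ]. However, (2.1) is vacuous for $|T|\ge1/\rho$, while $U$ and $V$ may be much larger than this.

### 2.4. Proof of the main theorems

*Proof of Theorem 1.6.* Apply Proposition 2.2 with $R$ and $m$ tending to infinity sufficiently slowly. The $\Lambda_X$ take values in a fixed vaguely compact set of measures, so along a subsequence they converge in law to some $\Lambda$. We have $\Lambda\le K\,\mathrm{vol}$ almost surely, and so the boundaries of boxes are $\Lambda$-null. Bounded convergence gives
$$\mathbb E\,\mathcal N(B_1,\dots,B_k)\to\mathbb E\prod_{j\le k}\Lambda(B_j)\qquad\text{for every }k.$$
The case $k=1$ and Theorem 1.4 show that $\mathbb E\Lambda=\mathrm{vol}$.

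Now take the $B_j$, with repetitions, from a family of disjoint boxes. The left side is a joint factorial moment of the counts in those boxes. The right side is the same moment for the law in the theorem. These moments grow at most exponentially in $k$, so the method of moments applies. ∎

*Proof of Corollary 1.2.* Use the system $(x,y,N-x-y)$ and a square $B$ of area $\lambda$. For every subsequential limit we have $0\le\Lambda(B)\le K\lambda$ and $\mathbb E\Lambda(B)=\lambda$. Jensen's inequality gives $\mathbb Ee^{-\Lambda(B)}\ge e^{-\lambda}$ and $\mathbb Ee^{-\Lambda(B)}\Lambda(B)^j\ge e^{-K\lambda}\lambda^j$. ∎

*Proof of Theorem 1.7.* By Lemma 2.1 and independence, the sets $U=U_1$ and $V=U_2\cap\dots\cap U_t$ satisfy (2.1). Apply Proposition 2.3, noting that $n\rho^t\ll L^c(\log L)^t$. ∎

*Proof of Corollary 1.3.* Apply Theorem 1.7 with $t=Q=2$, $X=\lfloor N^\varepsilon/10\rfloor$, and an exponent $c'\in(c,1/6)$. Then $(\log X)^{2+c'}\geq2(\log N)^{2+c}$ for large $N$.

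For (1), let $I_1$ consist of the first $X$ even integers from $N$ onwards, and let $I_2$ consist of the next $X$. Take $a_1=a_2=1$ and $h=x_2-x_1$.

For (2), let $I_1=I_2$ consist of the first $X$ even integers from $N/2$ onwards. Take $a_1=1$, $a_2=-1$ and $N'=x_1+x_2$. ∎

## 3. The transference machinery

In this section we prove Proposition 2.2. We use the sieve majorant and the Cauchy–Schwarz method of Green and Tao [GT1]. We also use the duality proof of the dense model theorem, due to Gowers [Go] and to Reingold, Trevisan, Tulsiani and Vadhan [RTTV].

Tao and Ziegler [TZ] applied transference in polylogarithmic intervals that contain many patterns. Our boxes contain only $O(1)$ patterns on average, so a bounded model cannot reproduce the count in an individual box. Instead we construct one that reproduces the factorial moments.

### 3.1. The majorant

Put
$$w=\frac{\log L}{\sqrt{\log\log L}},\qquad W=\prod_{p\le w}p=L^{o(1)},\qquad \xi=\frac{\varphi(W)}{W}L\,1_{\mathcal P}.$$
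Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$, and let $c_\chi=\int_0^\infty\chi'(u)^2\,du\ge1$. For $0<\gamma<1$ define
$$\nu_\gamma(n)=\frac{\varphi(W)}{W}\,\frac{\gamma L}{c_\chi}\Big(\sum_{r\mid n,\ (r,W)=1}\mu(r)\chi\Big(\frac{\log r}{\gamma L}\Big)\Big)^2.$$
For $n\asymp X$ we have $\xi(n)\le(c_\chi/\gamma)\nu_\gamma(n)$. We write $\nu$ for $\nu_\gamma$ with $\gamma=2^{-t}/40$. Thus $\xi\le K_0\nu$, where $K_0\ge1$ depends only on $t$.

Let $y=(y_e)$ be a bounded number of independent variables, each uniform on $[\lfloor X^{1/2}\rfloor]$. A *window* is an affine form
$$n=b+W\sum_{e\in E}c_ey_e,$$
where $E\ne\varnothing$, the $c_e$ are bounded nonzero integers, and $b\asymp X$ is a positive integer. We call $E$ its *support*. A *shift* is an integer of size $L^{O(1)}$.

**Lemma 3.1.** *Let $n_1,\dots,n_k$ be windows, any two of which are identical or have different supports. Let $h_1,\dots,h_k$ be shifts such that the pairs $(n_j,h_j)$ are distinct. For fixed $\gamma_j>0$ with $\sum\gamma_j\le1/20$,*
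$$\mathbb E_y\prod_{j\le k}\nu_{\gamma_j}(n_j+h_j)=1+o(1).$$
*If one factor is squared, the expectation is $O(L)$.*

*Proof.* This is the Goldston–Yıldırım computation as in [GT1, Appendix D], with unequal levels. Expand the product. Each $j$ carries two divisors, or four if its factor is squared. There are at most $X^{1/5}$ tuples of divisors, each with product at most $X^{1/5}$. We may therefore replace the probability of each system of congruences by the product of its local densities, at a total cost of $O(X^{-1/10}L^{O(1)})$.

Let $\Delta$ be the product of the differences $h_j-h_{j'}$ over $j<j'$ with $n_j=n_{j'}$. For $p>w$, one condition $p\mid n_j+h_j$ has density $1/p$. Two or more have density at most $p^{-2}+1_{p\mid\Delta}/p$, because windows with different supports have linear parts that are independent modulo $p$. Moreover
$$\sum_{p>w,\ p\mid\Delta}\frac1p\ll\frac{\log L}{w\log w}=o(1).$$

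Write $\chi(u)=\int\hat\chi(\tau)e^{-(1+i\tau)u}\,d\tau$, with $\hat\chi$ rapidly decreasing. The $a$-th divisor attached to $j$ then has a variable $z_{ja}=(1+i\tau_{ja})/(\gamma_jL)$. Put $z_{jS}=\sum_{a\in S}z_{ja}$. The sum over divisors becomes the Euler product
$$\prod_{p>w}\Big(1+\sum_j\sum_{S\ne\varnothing}(-1)^{|S|}p^{-1-z_{jS}}+O\big(p^{-2}+1_{p\mid\Delta}/p\big)\Big).$$
This is always $O(L^{O(1)})$, so we may restrict to $|\tau_{ja}|\le L^{1/2}$. In that range $\prod_{p>w}(1-p^{-1-z_{jS}})\sim z_{jS}W/\varphi(W)$. The Euler product is therefore
$$(1+o(1))\prod_j\bigg(\frac{W}{\varphi(W)\gamma_jL}\prod_{S\ne\varnothing}\Big(\sum_{a\in S}(1+i\tau_{ja})\Big)^{(-1)^{|S|+1}}\bigg).$$
The resulting integrals converge absolutely, which proves the second assertion. The first follows from
$$\iint\hat\chi(\tau)\hat\chi(\tau')\frac{(1+i\tau)(1+i\tau')}{2+i\tau+i\tau'}\,d\tau\,d\tau'=c_\chi.\qquad∎$$

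The next lemma replaces one factor $\nu$ by $1$ in the presence of any fixed number of factors $\xi$.

**Lemma 3.2.** *Let $n_0,\dots,n_r$ be windows with distinct supports $E_0,\dots,E_r$. Suppose that there is $S\subset E_0$ with $|S|\le t-1$ such that $S\not\subset E_i$ and $E_i\not\subset E_0$ for every $i\ge1$.*

*Let $u$ be a finitely supported random variable, independent of $y$. Suppose that it determines a tuple $\mathbf h_i$ of boundedly many shifts for each window, and one further shift $h$ for $n_0$. Assume that $h$ is independent of $\mathbf h_0$ and that $\max_b\mathbb P(h=b)=o(1/L)$.*

*Let $|F(u)|\le1$, with $F(u)=0$ unless the shifts in each window, including $h$ in $n_0$, are distinct. Let $a_i$ be a function of $y_{E_i}$ and $\mathbf h_i$ with $|a_i|\le\prod_{h'\in\mathbf h_i}(1+\xi(n_i+h'))$. Then*
$$\mathbb E\Big[(\nu(n_0+h)-1)F(u)\prod_{i=0}^ra_i\Big]=o(1).$$

*Proof.* Choose a fixed $\gamma'>0$, small in terms of $t$ and the number of shifts. Then $|a_i|\ll m_i$, where $m_i=\prod_{h'\in\mathbf h_i}(1+\nu_{\gamma'}(n_i+h'))$.

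Apply Cauchy–Schwarz in $(y_{E_0},\mathbf h_0)$ with weight $m_0$, restricted to tuples $\mathbf h_0$ with distinct entries. This weight has mean $O(1)$ by Lemma 3.1. It therefore suffices to show that
$$\mathbb E\Big[m_0\,(\nu(n_0+h)-1)(\nu(n_0+\tilde h)-1)\,F(u)F(\tilde u)\prod_{i\ge1}a_i\tilde a_i\Big]=o(1),\tag{3.1}$$
where tildes denote a conditionally independent copy given $(y_{E_0},\mathbf h_0)$. Since $E_i\not\subset E_0$, the $2r+1$ windows in (3.1) have distinct supports.

The event $h=\tilde h$ has probability $o(1/L)$. On this event the average over $y$ is $O(L)$ by Lemma 3.1, so its contribution is $o(1)$. We may now fix $u,\tilde u$ with $h\ne\tilde h$ and $F(u)F(\tilde u)\ne0$.

We are left with a product having one factor for each window, depending only on the variables in its support. For each $e\in S$ in turn, write the product as $A\cdot A'$, where $A$ collects the factors whose support omits $e$. Let $P$ be the product of their majorants $m_i$. Then $|A|\ll P$ and $\mathbb EP=O(1)$, so
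$$|\mathbb E\,AA'|^2\ll\mathbb E\big[P\,(\mathbb E_{y_e}A')^2\big].$$
Expanding the square doubles $y_e$ and exactly those windows that depend on it. The supports remain distinct.

Every window other than $n_0$ omits some element of $S$. After these steps, therefore, every copy of every $a_i$ or $\tilde a_i$ has been replaced by its majorant. What remains is the expectation of a product of $2^{|S|+1}\le2^t$ factors $\nu-1$ and boundedly many factors $1+\nu_{\gamma'}$, at distinct window–shift pairs. The levels sum to at most $1/20$ if $\gamma'$ is small enough. Expanding and applying Lemma 3.1 to each term gives $o(1)$. ∎

### 3.2. Reduction to generic tuples

For $i\ne j$, finite complexity provides $e_{ij}\in\mathbb Z^d$ with $\dot\psi_j(e_{ij})=0\ne\dot\psi_i(e_{ij})$. Replace $x$ by $x+W\sum_{i\ne j}y_{ij}e_{ij}$. This changes its law by $O(X^{-1/3})$ in total variation, which is negligible because our counts are $O(L^{O(1)})$.

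We now fix $x$ and average over $y$; all estimates will be uniform in $x$. The forms
$$n_i=\psi_i\Big(x+W\sum_{i'\ne j}y_{i'j}e_{i'j}\Big)$$
are windows. Identifying each support $E_i$ with its set of variables, we have
$$y_{ij}\in E_i\setminus E_j\qquad(i\ne j).\tag{3.2}$$

Let $D$ be the set of $v\in\mathbb Z^d\cap[-RH,RH]^d$ such that $(\psi_i(x+v),W)=1$ for all $i$. Only these $v$ can give prime points. Put $\sigma=(\varphi(W)L/W)^{-t}$. Since $W=H^{o(1)}$ and $\prod_{p\le w}\beta_p\sim\mathfrak S$, we have
$$\sigma\,\#(D\cap HB)=\mathrm{vol}(B)+o(1)\tag{3.3}$$
uniformly for boxes $B\subset[-R,R]^d$.

Let $v_1,v_2,\dots$ be uniform on $D$, independent of each other and of $y$. Since $t>d$,
$$\max_b\mathbb P(\dot\psi_i(v_j)=b)\ll H^{d-1}/|D|=L^{-t/d+o(1)}=o(1/L).\tag{3.4}$$
Write $\xi_i(v)=\xi(n_i+\dot\psi_i(v))$, and define $\nu_i(v)$ in the same way. Then
$$\mathbb E_y\,\mathcal N(B_1,\dots,B_k)=(\sigma|D|)^k\,\mathbb E\Big[1_{v_1,\dots,v_k\text{ distinct}}\prod_{j\le k}\Big(1_{HB_j}(v_j)\prod_{i\le t}\xi_i(v_j)\Big)\Big].\tag{3.5}$$
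Call $(v_1,\dots,v_k)$ *generic* if $\dot\psi_i(v_j)\ne\dot\psi_i(v_{j'})$ for all $i$ and all $j\ne j'$.

**Lemma 3.3.** *Tuples that are distinct but not generic contribute $o(1)$ to (3.5).*

*Proof.* After reordering, we may suppose that some $\dot\psi_i$ agrees on $v_1$ and $v_2$. Let $I_j$ be the set of $i$ such that $\dot\psi_i(v_j)=\dot\psi_i(v_{j'})$ for some $j'<j$. Let $r_j$ be the rank of the forms indexed by $I_j$.

Given the sets $I_j$, there are $O(\prod_jH^{d-r_j})$ tuples. Each requires primality at $\sum_j(t-|I_j|)$ distinct window–shift pairs. By Lemma 3.1, the expected number of such tuples of prime points is at most
$$L^{\sum_j(|I_j|-r_jt/d)+o(1)}.$$
Strict balance makes every summand in the exponent nonpositive. Since $I_2\ne\varnothing$ and $v_1\ne v_2$, we have $0<r_2<d$. The second summand is therefore negative. ∎

### 3.3. A dense model for the moments

A real function $a(y,v)$ has *type $i$* if it depends only on $y_{E_i}$ and $\dot\psi_i(v)$. A *test of type $i$* is a function
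$$\Phi=\mathbb E\Big[F(v_1,\dots,v_k)\prod_{(i',j)\ne(i,1)}a_{i'j}(y,v_j)\ \Big|\ y_{E_i},\ \dot\psi_i(v_1)\Big].$$
Here $k\le m$, and $(i',j)$ runs over $[t]\times[k]$. The real function $F$ is bounded by $1$ and supported on generic tuples. Each $a_{i'j}$ has type $i'$ and satisfies $|a_{i'j}|\le1+\xi_{i'}$.

**Lemma 3.4.** *Put $C_1=(1+K_0)^{mt}$. For fixed $q\ge0$, uniformly over tests $\Phi_1,\dots,\Phi_q$ of type $i$,*
$$\mathbb E\,(\nu_i-1)\Phi_1\cdots\Phi_q=o(1),\qquad \mathbb E\,|\Phi_1\cdots\Phi_q|\le C_1^q+o(1).$$

*Proof.* Expand the product using $q$ copies of all the variables, conditionally independent given $y_{E_i}$ and $h=\dot\psi_i(v_1)$. We obtain the single window $n_i$ and copies $n_{i'}^{(l)}$, $l\le q$, of each other window.

To $n_i$ attach the set $S=\{y_{ij}:j\ne i\}$. To $n_{i'}^{(l)}$ attach the $l$-th copy of $\{y_{i'j}:j\ne i'\}$. By (3.2), each attached set lies in the support of its own window and in no other support. For two copies of the same window, this holds because $y_{i'i}\notin E_i$ has been resampled. Thus any of these windows can serve as $n_0$ in Lemma 3.2.

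Within each window the shifts are independent and satisfy (3.4). Genericity makes them distinct, except that shifts $\dot\psi_i(v_j^{(l)})$, $j\ge2$, from different copies may coincide in $n_i$. A pattern with $b\ge1$ such repetitions has probability $o(L^{-b})$. Each repeated factor $1+\xi$ is $O(L)$, and the remaining factors have mean $O(1)$ in $y$ by Lemma 3.1. We may therefore discard these coincidences.

The first estimate now follows from Lemma 3.2. For the second, bound each $|a_{i'j}|$ by $1+\xi_{i'}$, keeping the condition that the shifts in each window are distinct. Remove these factors one at a time, using Lemma 3.2 and
$$1+\xi\le(1+K_0)+K_0(\nu-1).$$
There are at most $qmt$ factors. ∎

**Lemma 3.5.** *For each $i$ there is a function $g_i$ of type $i$, with $0\le g_i\le K_0$, such that $\mathbb E(\xi_i-g_i)\Phi=o(1)$ uniformly over tests $\Phi$ of type $i$.*

*Proof.* Let $\mathcal T$ be the convex hull of the tests. It is a compact symmetric subset of a finite-dimensional space. By the minimax theorem,
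$$\min_{0\le g\le K_0}\max_{\Phi\in\mathcal T}\mathbb E(\xi_i-g)\Phi=\max_{\Phi\in\mathcal T}\big(\mathbb E\,\xi_i\Phi-K_0\,\mathbb E\,\Phi_+\big)\le K_0\max_{\Phi\in\mathcal T}\mathbb E(\nu_i-1)\Phi_+,$$
where $z_+=\max(z,0)$.

Given $\varepsilon>0$, choose a polynomial $P$ with $|P(z)-z_+|\le\varepsilon$ for $|z|\le2C_1$. There is a constant $C_P$ such that, for every real $z$ and every integer $q>\deg P$,
$$|P(z)-z_+|\le\varepsilon+C_P\big(z/(2C_1)\big)^{2q}.$$
By convexity, the bounds of Lemma 3.4 apply to powers of any $\Phi\in\mathcal T$. Hence $\mathbb E(\nu_i-1)P(\Phi)=o(1)$ and $\mathbb E(\nu_i+1)\Phi^{2q}\le2C_1^{2q}+o(1)$. It follows that
$$|\mathbb E(\nu_i-1)\Phi_+|\le2\varepsilon+2C_P4^{-q}+o(1).$$
Let $X\to\infty$, then $q\to\infty$, and then $\varepsilon\to0$. ∎

*Proof of Proposition 2.2.* By Lemma 3.3 we may restrict (3.5) to generic tuples. Replace the factors $\xi_i(v_j)$ by $g_i(y,v_j)$ one at a time. After relabelling the $v_j$, each error is a bounded multiple of $\mathbb E(\xi_i-g_i)\Phi$ for a test $\Phi$ of type $i$. It is therefore $o(1)$.

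Once all the factors are bounded, (3.4) lets us drop the genericity condition. Thus (3.5) equals $\mathbb E_y\prod_j\Lambda_X(B_j)+o(1)$, where
$$\Lambda_X(B)=\sigma\sum_{v\in D\cap HB}\ \prod_{i\le t}g_i(y,v).$$
This is a measure depending on $x$ and $y$. By (3.3), it satisfies the required bound with $K=K_0^t$. Averaging over $x$ completes the proof. ∎

## 4. Disjointness of random sets

In this section we prove Proposition 2.3. We shall detect the event $U\cap V=\varnothing$ by truncated inclusion–exclusion, as is done conditionally in [BFT]. That requires correlations of high order to exponential accuracy, while (2.1) gives only crude upper bounds. We obtain the necessary accuracy by conditioning $U$ on a suitable event.

### 4.1. An exponential de Finetti theorem

The next proposition is related to finite de Finetti theorems [DF], to the pinning lemma [RT], and in spirit to Renner's exponential de Finetti theorem [Re]. The combination of Hölder's inequality and hypercontractivity in its proof comes from the level-$k$ inequalities for Boolean functions [OD, §9.5]. We need an $\ell^1$ bound, since it will be paired with the pointwise bound (2.1) for $V$.

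**Proposition 4.1.** *Let $n\ge2$ and $k,m,\ell\ge1$, and put $M=km$. Let $U$ be any random $\ell$-element subset of $[n]$. There is an event $E$, determined by $U$, with*
$$\mathbb P(E)\ge\exp(-16M^2\log^2n),$$
*for which the following holds. Put*
$$\alpha_h=\mathbb P(h\in U\mid E),\qquad \kappa(T)=\mathbb E\Big[\prod_{h\in T}(1_U(h)-\alpha_h)\ \Big|\ E\Big].$$
*Then, for $1\le j\le k$,*
$$\sum_{|T|=j}|\kappa(T)|\le\frac{(\eta\ell)^j}{j!},\qquad\text{where }\eta=C\sqrt{\frac{\log(2nM)}{m}}$$
*and $C$ is absolute.*

*Proof.* **Choice of the event.** Let $f=1_U/\ell$, a random probability vector on $[n]$. Put $\beta=1/(nM)$ and $\tau=1/(8M^2\log n)$. Choose a probability vector $g$ and an event $E$ of positive probability to maximize
$$\min_{U\in E}\langle f,\log(g+\beta)\rangle+\tau\log\mathbb P(E).\tag{4.1}$$
The maximum exists by compactness. The uniform vector and the sure event show that it is at least $-\log n$. The first term of (4.1) is at most $\log 2\le\log n$. Hence $\tau\log\mathbb P(E)\ge-2\log n$, as required.

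For the rest of the proof we condition on $E$. Given any probability vector $g'$, let
$$Z=\Big\langle f,\log\frac{g'+\beta}{g+\beta}\Big\rangle.$$
Comparing $(g,E)$ with $(g',E\cap\{Z\ge z\})$ in (4.1) gives $\mathbb P(Z\ge z)\le e^{-z/\tau}$. Therefore
$$\mathbb E\,e^{Z/(2\tau)}\le2.\tag{4.2}$$

**Comparison with independent samples.** Let $\pi=(g+\beta)/(1+1/M)$. This is a probability vector with $\pi\ge1/(2nM)$. Given $U$, draw $w_1,\dots,w_M$ independently from $f$. Call a sequence $s\in[n]^i$ *likely* if $\mathbb P((w_1,\dots,w_i)=s)\ge n^{-3M}$. Every initial segment of a likely sequence is likely.

Let $s$ be likely, of length $i<M$. The law of $w_{i+1}$ given $s$ is $g_s=\mathbb E[f\mid s]$. Take $g'=g_s$ in the definition of $Z$. Jensen's inequality and (4.2) give
$$\sum_hg_s(h)\log\frac{g_s(h)}{\pi(h)}\le\mathbb E[Z\mid s]+\frac1M\le2\tau\log(2n^{3M})+\frac1M\le\frac2M.\tag{4.3}$$

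Put $\theta=1/\log(2nM)<1$. For $0\le z\le2nM$ we have
$$z^{1+\theta}-1-(1+\theta)(z-1)\le2e\,(z\log z-z+1).$$
Indeed, both sides and their first derivatives vanish at $z=1$, and their second derivatives satisfy $\theta(1+\theta)z^{\theta-1}\le2e/z$. Take $z=g_s(h)/\pi(h)$ and sum against $\pi$. By (4.3),
$$\sum_h\pi(h)\Big(\frac{g_s(h)}{\pi(h)}\Big)^{1+\theta}\le1+\frac{11}M.\tag{4.4}$$

Fix $j\le k$. Let $r$ be the density of the law of $(w_1,\dots,w_{jm})$ with respect to $\pi^{\otimes jm}$, redefined to be zero on unlikely sequences. The mass removed is at most $n^{-2M}$. On a likely sequence, $r$ is the product of the successive ratios $g_s(w_{i+1})/\pi(w_{i+1})$. Summing over the coordinates from last to first and using (4.4), we obtain
$$\|r\|_{L^{1+\theta}(\pi^{\otimes jm})}\le e^{11}.\tag{4.5}$$

**Decay of correlations.** Divide the $jm$ samples into $j$ blocks $(w_{a1},\dots,w_{am})$, and let $f_a$ be the empirical distribution of block $a$. For $F:[n]^j\to[-1,1]$, put
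$$\Phi=\big\langle F,(f_1-\pi)\otimes\dots\otimes(f_j-\pi)\big\rangle.$$
Then $|\Phi|\le2^j$. The blocks are independent given $U$, so $\mathbb E\Phi=\langle F,\mathbb E(f-\pi)^{\otimes j}\rangle$.

We estimate $\Phi$ under the product law $\pi^{\otimes jm}$, with the exponent $q=1+1/\theta\ge2$ conjugate to $1+\theta$. Let $\epsilon_{ab}$ be independent uniform signs. Symmetrizing each block in turn gives
$$\|\Phi\|_{L^q}\le2^j\Big\|m^{-j}\sum_{b_1,\dots,b_j\le m}\epsilon_{1b_1}\cdots\epsilon_{jb_j}F(w_{1b_1},\dots,w_{jb_j})\Big\|_{L^q}.$$
Bonami's inequality [OD, Theorem 9.21] states that a polynomial of degree $j$ in independent uniform signs has $L^q$ norm at most $(q-1)^{j/2}$ times its $L^2$ norm. For fixed samples, the polynomial above has $L^2$ norm at most $m^{-j/2}$. Hence
$$\|\Phi\|_{L^q(\pi^{\otimes jm})}\le\big(2\sqrt{\log(2nM)/m}\big)^j.$$
Apply Hölder's inequality with (4.5), and take the supremum over $F$. This gives
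$$\|\mathbb E(f-\pi)^{\otimes j}\|_1\le e^{11}\big(2\sqrt{\log(2nM)/m}\big)^j+2^jn^{-2M}\le(\eta/2)^j$$
for a suitable absolute $C$. Here we used $2^jn^{-2M}\le(2\cdot4^{-m})^j\le m^{-j/2}$.

In particular, $\bar f=\mathbb Ef$ satisfies $\|\bar f-\pi\|_1\le\eta/2$. Expanding $f-\bar f=(f-\pi)-(\bar f-\pi)$ in each coordinate yields
$$\|\mathbb E(f-\bar f)^{\otimes j}\|_1\le\eta^j.$$
Each set $T$ of size $j$ corresponds to $j!$ entries of this tensor, all equal to $\ell^{-j}\kappa(T)$. ∎

### 4.2. Proof of Proposition 2.3

Put $\lambda=n\rho^t=L^{c+o(1)}$. By (2.1), the event $|U|\le2n\rho$ has probability at least $1/2$. Let $\Omega$ be any sub-event of it, determined by $U$, with $\mathbb P(\Omega)\ge1/4$. We shall find an event $E\subset\Omega$ of positive probability, determined by $U$, such that
$$\mathbb P(U\cap V=\varnothing\mid E)\ge\tfrac3{10}e^{-20\lambda}.\tag{4.6}$$
This suffices. Since $U$ takes finitely many values, repeatedly removing such events produces disjoint ones of total probability at least $1/4$. Then $\mathbb P(U\cap V=\varnothing)\ge\frac3{40}e^{-20\lambda}\ge e^{-21\lambda}$.

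**Conditioning $U$.** Choose $\ell\le2n\rho$ so that $\Omega\cap\{|U|=\ell\}$ has probability at least $1/(4n+4)$. If $\ell=0$, this event satisfies (4.6). Otherwise condition on it and apply Proposition 4.1. Take $k$ to be the least odd integer with $k\ge60\lambda$, and take
$$m=\lceil k^{2t-2}(\log L)^2\rceil.$$
Then
$$\eta k^{t-1}=o(1),\qquad M^2\log^2n=L^{(4t-2)c+o(1)}.$$
Fix $0<\delta<1-(4t-2)c$ and let $s=\lceil L^{1-\delta}\rceil$. For large $L$, the resulting event $E$ has unconditional probability greater than $4e^{-s}$.

We claim that $A=\{h:\alpha_h>1/2\}$ has fewer than $4s$ elements. Otherwise take $A'\subset A$ of size $4s$. Given $E$, the mean of $|U\cap A'|$ is at least $2s$, so $|U\cap A'|\ge s$ with conditional probability at least $1/4$. By (2.1),
$$\frac{\mathbb P(E)}4\le\binom{4s}{s}(s\rho)^s\le(16s\rho)^s\le e^{-s},$$
which is a contradiction.

**Choosing $V$.** Define
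$$\alpha(V)=\sum_{h\in V}\alpha_h,\qquad R_j(V)=\sum_{T\subset V,\ |T|=j}|\kappa(T)|.$$
By (2.1),
$$\mathbb P(V\cap A\ne\varnothing)\le4s\rho^{t-1}=o(1),\qquad \mathbb E\,\alpha(V)\le\ell\rho^{t-1}\le2\lambda.$$
For $1\le j\le k$, Proposition 4.1 and (2.1) give
$$\mathbb E\,R_j(V)\le\frac{(\eta\ell)^j}{j!}(j\rho)^{(t-1)j}\le(2e\eta\lambda k^{t-2})^j.$$
The quantity in the last bracket is $o(1)$. By Markov's inequality, with probability at least $1/2$ the set $V$ satisfies
$$V\cap A=\varnothing,\qquad\alpha(V)\le10\lambda,\qquad\sum_{j=1}^k10^jR_j(V)\le1.\tag{4.7}$$

**Inclusion–exclusion.** Fix a set $V$ satisfying (4.7). By independence, this does not change the law of $U$ given $E$. For every set $J$,
$$\mathbb P(J\subset U\mid E)=\sum_{T\subset J}\kappa(T)\prod_{h\in J\setminus T}\alpha_h,\qquad\text{where }\kappa(\varnothing)=1.$$
Since $k$ is odd, Bonferroni's inequality gives
$$\mathbb P(U\cap V=\varnothing\mid E)\ge\sum_{\substack{T\subset V\\|T|\le k}}(-1)^{|T|}\kappa(T)\sum_{\substack{J\subset V\setminus T\\|J|\le k-|T|}}(-1)^{|J|}\prod_{h\in J}\alpha_h.\tag{4.8}$$

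Suppose that $|T|=j$. Apply Bonferroni's inequalities to independent events of probabilities $\alpha_h$. They show that the inner sum in (4.8) differs from $\prod_{h\in V\setminus T}(1-\alpha_h)$ by at most
$$\frac{\alpha(V)^{k-j+1}}{(k-j+1)!}\le e^{10\alpha(V)}10^{j-k-1}.$$
By (4.7) and $k\ge60\lambda$, the total error from these differences is at most
$$2e^{100\lambda}10^{-k-1}\le\tfrac15e^{-20\lambda}.$$

Let $\Pi=\prod_{h\in V}(1-\alpha_h)$. Since $\alpha_h\le1/2$ on $V$, we have $\Pi\ge e^{-2\alpha(V)}\ge e^{-20\lambda}$. Among the main terms, $T=\varnothing$ contributes $\Pi$. The others contribute at most $\Pi\sum_{j=1}^k2^jR_j(V)\le\Pi/5$ in absolute value. The right side of (4.8) is therefore at least
$$\tfrac45\Pi-\tfrac15e^{-20\lambda}\ge\tfrac35e^{-20\lambda}.$$
Averaging over $V$ proves (4.6), and with it the proposition. ∎
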